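# Symmetric magnetic lattices of arbitrary geometry without field zeros

Claude

*Autonomous unpublished manuscript*

**Abstract** We determine how closely a patterned magnetic film and a uniform bias field can reproduce the symmetry of a two-dimensional crystal. We prove that no such lattice has an exact three-, four- or sixfold axis through a Ioffe-Pritchard trap. We then find all potentials that can be produced when the bias field is large compared with the lattice depth, the regime in which atoms can tunnel without spin flips. In this regime every periodic configuration of sites can be realised as the exact set of global field minima, with no field zeros. The deviation of the whole potential from full symmetry falls as the square root of the ratio of depth to bias field, and this exponent is optimal. Finally, we give closed-form honeycomb and kagome lattices, including a single-layer binary pattern for a honeycomb lattice with three equal barriers.

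**Keywords** Magnetic lattices, ultracold atoms, lattice symmetry, quantum simulation

## 1 Introduction

Much of the success of optical lattices in simulating condensed matter rests on potentials that have a known form and symmetry throughout the unit cell [1]. Magnetic lattices made from patterned films promise greater freedom of geometry. In their 2016 review, Wang et al. [2] described square and triangular structures with a period of 0.7 μm and anticipated honeycomb lattices, kagome lattices and superlattices. Atoms have since been trapped in the triangular structure [3].

The design problem is difficult because the potential depends on the modulus of the field, which must not vanish near the atoms. In 2006 Ghanbari et al. [4] obtained non-zero minima and equal barriers in two directions from crossed arrays of magnets. In 2010 Schmied et al. [5] introduced a linear programming algorithm that places Ioffe-Pritchard traps at chosen points, and obtained square and triangular lattices with equal barriers. They identified three limitations: the algorithm disregards the potential between traps, it cannot exclude field zeros, and it cannot impose a symmetry on the potential. In 2018 La Rooij et al. [6] designed honeycomb and kagome lattices by raising selected wells of a triangular lattice. In the same year Qin and Wang [7] proposed symmetric lattices above a skyrmion crystal. Their sites are zeros of the static field and require an additional rotating field.

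In this article we address all three limitations analytically, for static fields. The construction uses two known ingredients: the flat repulsive potential of a magnetic mirror [8, 9], and the linear dependence of the potential on small fields parallel to a strong bias, which has been used to shape wire traps [10, 11]. We show that their combination yields any periodic configuration of sites, and that at strong bias it is the only way to obtain a rotational symmetry higher than twofold.

## 2 Symmetry of two-dimensional magnetic lattices

Above an infinite periodic film with its top surface at $z=0$, the field is

$$\mathbf B=\mathbf B_b+\nabla\phi,\qquad \phi=\sum_{\mathbf q\neq0}c_{\mathbf q}\,e^{i\mathbf q\cdot\boldsymbol\rho-qz},\qquad c_{-\mathbf q}=c_{\mathbf q}^*\tag{1}$$

where $\boldsymbol\rho=(x,y)$, $\mathbf q$ runs over the reciprocal lattice and $\mathbf B_b=B_b\mathbf n\ne0$ is the bias field. We call a sum of this form, absolutely convergent for $z>0$, a *film series*. Its wave vectors of a given length form a *shell*. A low field-seeking atom has potential energy $\mu|\mathbf B|$, with $\mu=m_Fg_F\mu_B$. The function

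$$G=\frac{|\mathbf B|^2-B_b^2}{2B_b}=\mathbf n\cdot\nabla\phi+\frac{|\nabla\phi|^2}{2B_b}\tag{2}$$

has the same minima and symmetries as $|\mathbf B|$.

Throughout, $R$ is a rotation by 90° or 120° about the $z$ axis. Sixfold symmetry includes the second case. A wave vector is called *on-axis* if $q_x=0$ and *off-axis* otherwise. We need two preliminary facts.

**Separation.** *If a film series plus a non-zero multiple of $|\nabla\phi|^2$ is invariant under $R$, then each of the two terms is invariant.*

Indeed,

$$|\nabla\phi|^2=\sum_{\mathbf q,\mathbf q'}(qq'-\mathbf q\cdot\mathbf q')\,c_{\mathbf q}c_{\mathbf q'}\,e^{i(\mathbf q+\mathbf q')\cdot\boldsymbol\rho-(q+q')z}.\tag{3}$$

The prefactor vanishes when $\mathbf q$ and $\mathbf q'$ point the same way. Every surviving term $e^{i\mathbf p\cdot\boldsymbol\rho-\lambda z}$ therefore has $\lambda>p$, whereas a film series has $\lambda=p$. Expansions in these functions are unique, as is seen by taking a Fourier coefficient and removing its exponentials successively as $z\to\infty$. Since $R$ preserves $p$ and $\lambda$, the two parts are separately invariant, at each decay rate $\lambda$.

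**Asymmetry of the cross term.** *Let $\chi\neq0$ be a film series with wave vectors $\pm\mathbf K=(0,\pm K)$ only. Let $h\neq0$ be an $R$-invariant film series with a single shell, of radius $k$. Let $\psi$ have coefficients $h_{\mathbf q}/(iq_x)$ off-axis and zero on-axis. Then the Fourier coefficients of $T=\nabla\chi\cdot\nabla\psi$ satisfy $T_{\mathbf p}\neq T_{R\mathbf p}$ for some $\mathbf p$ with both $\mathbf p$ and $R\mathbf p$ off-axis.*

Suppose otherwise. Take any off-axis wave vector $\mathbf q$ of $h$, with its sign chosen so that $q_y\geq0$, and put $\mathbf p=\mathbf q+\mathbf K$. A second representation $\mathbf p=\mathbf q'-\mathbf K$ with $q'=k$ would require $p_y=0$, so Eq. (3) gives $T_{\mathbf p}\neq0$. The wave vectors of $T$ lie on circles of radius $k$ about $\pm\mathbf K$, and those of length $p$ are among $(\pm p_x,\pm p_y)$. Each of $R^{\pm1}\mathbf p$ must be one of these four vectors or be on-axis.

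For 120°, the vectors $\mathbf p$ and $R^{\pm1}\mathbf p$ lie on three distinct lines, so one of these lines is the $y$ axis. Hence $|q_x|=\sqrt3(|q_y|+K)$, and every off-axis wave vector of $h$ is strictly within 30° of the $x$ axis. But $h$ has wave vectors on three lines 60° apart. At most one of these is on-axis and at most one is strictly within 30° of the $x$ axis, a contradiction.

For 90°, we find in the same way that $|q_x|=|q_y|+K$ for every off-axis $\mathbf q$. The vector $R\mathbf q$ violates this relation and must be on-axis. Thus $k=K$ and $h\propto(\cos Kx+\cos Ky)e^{-Kz}$, so that $T\propto\sin Kx\,\sin(Ky+\gamma)e^{-2Kz}$ for some phase $\gamma$. All wave vectors of this function are off-axis, and it is not $R$-invariant for any $\gamma$. This is again a contradiction.

Local constraints on magnetostatic traps were studied by Gerritsma and Spreeuw [12]. They do not settle the symmetry question, because individual traps can be spherical and $|\mathbf B|$ can have symmetries that $\mathbf B$ lacks [5]. The following result excludes such hidden symmetry for $R$.

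**Result 1.** *If $|\mathbf B|$ is $R$-invariant and is not a function of $z$ alone, then the bias is perpendicular to the film and $\phi$ is $R$-invariant. At any non-zero minimum of $|\mathbf B|$ on the rotation axis, all three trap frequencies vanish.*

Let $\Sigma$ be the lowest shell present in $\phi$, with radius $K$. Only pairs from $\Sigma$ contribute to Eq. (3) at $\lambda=2K$. Two non-parallel vectors on a circle are determined by their sum, so separation gives

$$c_{R\mathbf q}\,c_{R\mathbf q'}=c_{\mathbf q}\,c_{\mathbf q'}\qquad(\mathbf q,\mathbf q'\in\Sigma,\ \mathbf q'\neq\pm\mathbf q).\tag{4}$$

Invariance of $\mathbf n\cdot\nabla\phi$ gives

$$(i\,R\mathbf q\cdot\mathbf n-qn_z)\,c_{R\mathbf q}=(i\,\mathbf q\cdot\mathbf n-qn_z)\,c_{\mathbf q}.\tag{5}$$

Suppose first that $\Sigma=\{(0,\pm K)\}$. Equation (5) forces $\mathbf n=\pm\hat{\mathbf x}$. There is a next shell, of radius $k$, since otherwise $|\mathbf B|$ would depend only on $z$. The terms of Eq. (3) with $\lambda=K+k$ come from these two shells alone. If the second shell has off-axis vectors, we take $h$ to be its part of $\partial_x\phi$, and the asymmetry of the cross term contradicts invariance. If it has none, these terms have only the wave vectors $(0,\pm(k-K))$ and again are not invariant.

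Hence $\Sigma$ contains non-parallel vectors, and Eq. (4) shows that $R\Sigma=\Sigma$. The ratios $r_{\mathbf q}=c_{R\mathbf q}/c_{\mathbf q}$ obey $r_{\mathbf q}r_{\mathbf q'}=1$ for non-parallel pairs. There are two cases.

- If $\Sigma$ occupies at least three lines, the ratios are all $+1$ or all $-1$. Equation (5) then gives $R^{-1}\mathbf n_\parallel=\pm\mathbf n_\parallel$ for the in-plane part of $\mathbf n$, so $\mathbf n_\parallel=0$.
- If $\Sigma$ occupies two lines, $R$ is a 90° rotation and $r_{\mathbf q}r_{R\mathbf q}=1$ gives $c_{-\mathbf q}=c_{\mathbf q}$. Applying Eq. (5) twice gives $\mathbf q\cdot\mathbf n=0$ on both lines, so again $\mathbf n_\parallel=0$.

With a perpendicular bias, Eq. (5) makes $\phi$ invariant. On the rotation axis $\mathbf B$ is then vertical and $\partial_iB_j=\mathrm{diag}(g,g,-2g)$. At a non-zero stationary point, $\partial_z|\mathbf B|^2=-4gB_z=0$ gives $g=0$, so $\nabla^2|\mathbf B|^2=2\sum(\partial_iB_j)^2=0$. At a minimum the curvatures are non-negative, and so they all vanish. ∎

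Square, triangular and honeycomb lattices of Ioffe-Pritchard traps can therefore never have their full symmetry, whatever the film pattern.

## 3 Magnetic lattices in a strong bias field

Tunnelling over 0.7 μm requires barriers of about 20 mG [2], while suppression of spin flips requires a Larmor frequency far above the trap frequencies [13]. We therefore consider sequences of lattices with a common unit cell for which $B_b\to\infty$ and $|\mathbf B|-B_b\to U$, uniformly on every slab $0<z_1\le z\le z_2$. We call $U$ a *strong-bias potential*. Since all fields can be scaled together, the small parameter is really the ratio of depth to bias field. Non-constant harmonic functions have no minima, so only non-harmonic $U$ are of interest.

**Result 2.** *A non-harmonic function $U$ is a strong-bias potential if and only if, for some choice of in-plane axes,*

$$U=h_{\rm off}+\boldsymbol\tau\cdot\nabla\chi+\tfrac12|\nabla\chi|^2,\tag{6}$$

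*where $\chi\ne0$ is an on-axis film series, $h_{\rm off}$ is an off-axis film series and $\boldsymbol\tau=(0,\tau_y,\tau_z)$ is constant. The $R$-invariant ones are precisely*

$$U=We^{-2Kz}+h,\qquad W>0,\tag{7}$$

*where $(0,K)$ is a reciprocal lattice vector and $h$ is an $R$-invariant film series with no on-axis wave vectors other than $(0,\pm K)$.*

To produce Eq. (6), let $\psi$ be the off-axis series with $\partial_x\psi=h_{\rm off}$. It converges because the reciprocal lattice contains an on-axis vector, so that its non-zero values of $|q_x|$ are bounded away from zero. Choose

$$\mathbf B_b=B\hat{\mathbf x}+\sqrt B\,\boldsymbol\tau,\qquad\phi=\sqrt B\,\chi+\psi.\tag{8}$$

Then, exactly,

$$\frac{|\mathbf B|^2-B_b^2}{2B}=U+\frac{(\boldsymbol\tau+\nabla\chi)\cdot\nabla\psi}{\sqrt B}+\frac{|\nabla\psi|^2}{2B}.\tag{9}$$

Thus $|\mathbf B|-B_b=U+O(B^{-1/2})$, with all derivatives, uniformly for $z\ge z_1$. Since $B_x=B+h_{\rm off}$, there is no field zero in this region once $B>\max|h_{\rm off}|$. For finite series both statements hold for all $z\geq0$.

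Conversely, take any sequence, labelled by $j$, with bias fields $B_j\mathbf n_j$. Write $\chi_j=\phi_j/\sqrt{B_j}$ and $h_j=\mathbf n_j\cdot\nabla\phi_j$, so that $G_j=h_j+\frac12|\nabla\chi_j|^2\to U$. The average of $G_j$ over a cell is

$$\langle G_j\rangle=\sum_{\mathbf q}q^2|\chi_{j,\mathbf q}|^2e^{-2qz}.\tag{10}$$

Hence $|\chi_{j,\mathbf q}|\le C(z)e^{qz}$ for every $z>0$. Along a subsequence, $\mathbf n_j\to\mathbf n$ and each coefficient converges. By dominated convergence, $\chi_j\to\chi$ with all derivatives. It follows that $h_j$ converges to a film series $h$ and that $U=h+\frac12|\nabla\chi|^2$, with $\chi\neq0$.

Moreover, $\mathbf n\cdot\nabla\chi=\lim h_j/\sqrt{B_j}=0$. Thus $n_z=0$ and every wave vector of $\chi$ is perpendicular to $\mathbf n$. We choose $\mathbf n=\hat{\mathbf x}$ and put $\boldsymbol\tau_j=\sqrt{B_j}(0,n_{jy},n_{jz})$. The on-axis and off-axis parts of $h_j$ are

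$$h_{j,\rm on}=\boldsymbol\tau_j\cdot\nabla\chi_{j,\rm on},\qquad h_{j,\rm off}=n_{jx}\,\partial_x\phi_{j,\rm off}+\boldsymbol\tau_j\cdot\nabla\chi_{j,\rm off}.\tag{11}$$

At a wave vector $\mathbf q=(0,q)$ present in $\chi$, the first equation reads $h_{j,\mathbf q}=q(i\tau_{jy}-\tau_{jz})\chi_{j,\mathbf q}$. Therefore $\boldsymbol\tau_j$ converges, which proves Eq. (6).

If $U$ is $R$-invariant, so are $h$ and $|\nabla\chi|^2$, by separation. The latter is independent of $x$ and must then depend on $z$ alone. If $\chi$ had more than one shell, its lowest two would give an oscillating term in Eq. (3). Hence $\chi$ is a single sinusoid, which is the field of an ideal magnetic mirror. The two components of $\boldsymbol\tau$ set the complex coefficient of $h$ at $(0,K)$ freely, giving Eq. (7). ∎

The second term on the right of Eq. (9) breaks the symmetry. No other choice of film or bias can eliminate an error of this order.

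**Result 3.** *Let $U$ be an $R$-invariant strong-bias potential with an isolated minimum. For every sequence converging to $U$ and every slab $0<z_1\le z\le z_2$ with $z_1<z_2$,*

$$\liminf_{j\to\infty}\sqrt{B_j}\;\max_{\rm slab}\Big|\,|\mathbf B_j|(R\boldsymbol\rho,z)-|\mathbf B_j|(\boldsymbol\rho,z)\Big|>0,\tag{12}$$

*where $\mathbf B_j$ is the total field and $B_j$ the magnitude of the bias.*

Otherwise the asymmetry of $G_j$ is $o(B_j^{-1/2})$ along a subsequence, to which we apply the preceding argument. Since $\chi_{j,\rm off}\to0$, the second of Eqs. (11) gives $\phi_{j,\rm off}\to\psi$. For off-axis $\mathbf p$ the Fourier coefficient of $G_j$ is therefore

$$G_{j,\mathbf p}(z)=h_{j,\mathbf p}e^{-pz}+B_j^{-1/2}\left[T_{\mathbf p}(z)+o(1)\right],\qquad T=\nabla\chi\cdot\nabla\psi.$$

If $\mathbf p$ and $R\mathbf p$ are both off-axis, $T_{\mathbf p}-T_{R\mathbf p}$ is then a limit of multiples of $e^{-pz}$ on $[z_1,z_2]$. It is itself such a multiple, and by analyticity this holds for all $z>0$. Equation (3) contains only faster exponentials, so $T_{\mathbf p}=T_{R\mathbf p}$.

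Now $h\neq0$, because $U$ has a minimum. For any shell $k$ of $h$, the terms of $T$ with decay rate $K+k$ contradict the asymmetry of the cross term. ∎

## 4 Magnetic lattices with arbitrary site configurations

In Eq. (7) the potential in a chosen plane can be any trigonometric polynomial, up to a constant. One takes $h$ to be its harmonic continuation and orients the mirror to avoid its wave vectors. It remains to arrange true three-dimensional minima at the desired sites.

**Result 4.** *Let $S$ be any periodic set of sites, finite in each cell, and let $z_0>0$. There is a function $U$ having every symmetry of $S$ such that, for all sufficiently large $B_b$, some magnetic lattice has the following properties:*

*(i) the field has no zero in $z\geq0$;*

*(ii) the global minima of $|\mathbf B|$ are exactly the points of $S$ at height $z_0$;*

*(iii) these minima are non-degenerate, with a vertical principal axis and one common, isotropic in-plane trap frequency;*

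*(iv) $|\mathbf B|-B_b=U+O(B_b^{-1/2})$ uniformly in $z\geq0$.*

We use the full translation lattice of $S$, with $N$ sites $\boldsymbol\rho_l$ per cell. Let $r$ be the in-plane distance to the nearest site and $\zeta=z-z_0$. For a smooth periodic function $P(\boldsymbol\rho)$, let $\mathcal NP$ be the $z$ derivative at $\zeta=0$ of its bounded harmonic extension to $\zeta>0$. If $P$ vanishes near $\boldsymbol\rho$, the Poisson integral gives

$$\mathcal NP(\boldsymbol\rho)=\frac1{2\pi}\int\frac{P(\boldsymbol\rho')}{|\boldsymbol\rho-\boldsymbol\rho'|^3}\,d^2\rho'.\tag{13}$$

*The potential in the trapping plane.* Start from a smooth periodic $P_0$ that equals $\kappa r^2/2$ near the sites, with $\kappa>0$, and is positive elsewhere. Choose $F>0$ larger than every $\mathcal NP_0(\boldsymbol\rho_l)$. Around each site add the ring

$$\epsilon\,(a_l+\epsilon\,\mathbf v_l\cdot\hat{\mathbf r})\,w(r/\epsilon),$$

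where $\hat{\mathbf r}$ points away from the site and $w\geq0$ is a smooth non-zero function supported in $(1,2)$. By Eq. (13), a ring changes $\mathcal NP$ at its own centre by $a_l\int wt^{-2}dt$, and changes $\nabla\mathcal NP$ by $\frac32\mathbf v_l\int wt^{-3}dt$. The other rings contribute $O(\epsilon^3)$.

For small $\epsilon$ this linear system is invertible, and we can impose

$$\mathcal NP=F,\qquad\nabla\mathcal NP=0\qquad\text{at every site.}\tag{14}$$

As $\epsilon\to0$ the $a_l$ have positive limits and the $\mathbf v_l$ remain bounded, so the rings are non-negative.

Let $\mathcal J$ denote the $9N$ values of $P$, its first and second derivatives, $\mathcal NP$ and $\nabla\mathcal NP$ at the sites. Without the positivity requirement, the same argument shows that $\mathcal J$ can be assigned arbitrarily. Trigonometric polynomials are dense in the smooth functions, so some $9N$-dimensional space $V$ of them is mapped bijectively by $\mathcal J$.

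We truncate the Fourier series of $P$ at high order and restore $\mathcal J$ with a small element of $V$. We then average over the symmetries of $S$, of which there are finitely many modulo translations. The result is a symmetric trigonometric polynomial $P$ that obeys Eq. (14), equals $\kappa r^2/2$ to second order at the sites, and satisfies $P\geq cr^2$ for some $c>0$.

*The mirror.* Let $D>0$ be the mean of $P$, and let $h$ be the finite film series equal to $P-D$ at $\zeta=0$. Choose a primitive reciprocal vector $\mathbf K$ longer than every wave vector of $h$ and $V$. None of them is parallel to $\mathbf K$, whose direction we take as the $y$ axis. Set

$$U=\frac F{2K}e^{-2K\zeta}+h.\tag{15}$$

Each site is a stationary point, with value $U_0=F/2K-D$ and curvatures $(\kappa,\kappa,2KF-2\kappa)$.

Taylor expansion in $\zeta$, together with Eq. (14), gives throughout $z\geq0$

$$h+D-F\zeta\geq cr^2-C_1r|\zeta|-C_1\zeta^2\geq\tfrac12cr^2-C_2\zeta^2,$$

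with positive constants independent of $K$. We also have $e^{-t}-1+t\geq t^2/(2+t_+)$, where $t_+=\max(t,0)$. Hence

$$U-U_0\geq\tfrac12cr^2+\left(\frac F{K^{-1}+\zeta_+}-C_2\right)\zeta^2.\tag{16}$$

Put $\delta=F/2C_2$. For $K>1/\delta$ and $\zeta\leq\delta$, the right side is positive except at the sites. For $\zeta\geq\delta$, the Poisson integral and the minimum principle give $h+D\geq c'>0$, so $U-U_0\geq c'-F/2K$. For large $K$ the sites are therefore the only global minima of $U$, and they are non-degenerate.

*Finite bias.* We now fix $K$ and use Eq. (8) with $\boldsymbol\tau=0$. We add to $h$ the continuation of $P'-\langle P'\rangle$, with $P'\in V$, and require the $9N$ values and derivatives of $G+\langle P'\rangle$ listed in $\mathcal J$ to equal those of $U$. Here $\mathcal N$ is read as $\partial_z$.

By Eq. (9) these equations are smooth in $P'$ and $B_b^{-1/2}$, and they reduce to $\mathcal JP'=0$ at $B_b^{-1/2}=0$. The implicit function theorem gives a solution $P'=O(B_b^{-1/2})$. Then $G$ is stationary at every site, with a common value and the curvatures required in (iii). It is uniformly close to $U$ together with two derivatives, so it has no other global minima. Properties (i) and (iv) follow from Eqs. (8) and (9). ∎

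By the min-max principle, (iv) also implies that every Bloch band lies within $O(B_b^{-1/2})$ of the corresponding band of the symmetric lattice. Gravity normal to the chip and the Casimir-Polder attraction of a flat surface depend only on $z$ and do not affect this statement.

A perpendicular magnetisation with Fourier coefficients $M_{\mathbf q}$ and thickness $t$ gives $qc_{\mathbf q}=-2\pi M_{\mathbf q}(1-e^{-qt})$ in Gaussian units. Any finite film series can thus be produced, after scaling all fields down if the material requires it. The Fourier coefficients of a binary half-tone version are bounded and converge as the pitch is reduced, so its field converges uniformly above any positive height.

## 5 Honeycomb and kagome magnetic lattices

The common geometries need only a few waves. The square lattice $U\propto s^2-s(\cos kx+\cos ky)$, with $s=e^{-k(z-z_{min})}$, is a limit of the two-wave lattices of [4, 5]. For hexagonal symmetry we put $X=\sqrt3kx/2$, $Y=ky/2$ and

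$$f(\boldsymbol\rho)=\sum_{i=1}^3\cos\theta_i=\cos2Y+2\cos X\cos Y,\qquad\theta_1=2Y,\quad\theta_{2,3}=-Y\mp X.\tag{17}$$

In each cell $f$ has one maximum, $f=3$, and two minima, $f=-3/2$. The minima form a honeycomb with bond length $d=4\pi/3k$. The only other stationary points are three saddles, $f=-1$, at the bond centres $(X,Y)=(\pi,0)$ and $(\pm\pi/2,\pi/2)$. All are non-degenerate.

For a **honeycomb lattice** we take

$$\phi=\frac{B_0}k(\sin2Y+2\eta\sin X\cos Y)e^{-kz},\quad\mathbf n=(\cos\alpha,\sin\alpha,0),\quad\tan2\alpha=\sqrt3\,\eta.\tag{18}$$

Then $\nabla\phi=B_0e^{-kz}\mathbf b$, where

$$\mathbf b=\left[\sqrt3\eta\cos X\cos Y;\ \cos2Y-\eta\sin X\sin Y;\ -\sin2Y-2\eta\sin X\cos Y\right].\tag{19}$$

A field zero would require $|b_x|/|\mathbf b|=\cos\alpha$. Since $|b_x|\leq\sqrt3\eta$ and $|\mathbf b|\geq1-2\eta$, there is none for $0<\eta\leq1/5$.

The quantity $|\mathbf B|^2$ is quadratic in $e^{-kz}$. It has a vertical minimum only where $\mathbf n\cdot\mathbf b<0$, and we take $B_0$ large enough for this minimum to lie above the film. The field there is

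$$B_{\rm floor}(\boldsymbol\rho)=B_b\left[1-(\mathbf n\cdot\mathbf b)^2/|\mathbf b|^2\right]^{1/2}.\tag{20}$$

The potential is exactly even in $\boldsymbol\rho$, so the bond centres, which are half lattice vectors, are stationary points of Eq. (20). At $(\pm\pi/2,\pi/2)$ we have $\mathbf b=(0,-1\mp\eta,0)$, and at $(\pi,0)$ we have $\mathbf b=(-\tan2\alpha,1,0)$. In all three cases $\mathbf n\cdot\mathbf b/|\mathbf b|=-\sin\alpha$, so that

$$B_{\rm saddle}=B_b\cos\alpha\qquad\text{on every bond.}\tag{21}$$

As $\alpha\to0$, $\mathbf n\cdot\mathbf b/(|\mathbf b|\sin\alpha)$ tends to $f$ with all derivatives. For small $\alpha$ there are therefore exactly two local minima per cell, exchanged by inversion and joined through these saddles. *The two sublattices are exactly degenerate and the three barriers are exactly equal at finite bias.*

To leading order in $\alpha$ the potential is $U=\Delta B_z(s^2+\frac43fs)$, with

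$$\Delta B_z=\tfrac98\alpha^2B_b,\qquad\Delta B_{xy}=\tfrac58\alpha^2B_b,\tag{22}$$

$$z_{min}=\frac1k\ln\frac{2B_0}{3\alpha B_b},\qquad\omega_z=\sqrt2\,\omega_{xy}=k\left(\frac{2\mu\Delta B_z}m\right)^{1/2}.\tag{23}$$

Here $\Delta B_z$ is the escape barrier, $\Delta B_{xy}$ is the barrier between sites and $m$ is the atomic mass. Changing $B_b$ rescales and vertically shifts the potential without changing its shape. Reversing the bias changes the sign of the term in $f$ and gives a triangular lattice.

For a **kagome lattice** we borrow the two-period superposition used in optical lattices by Jo et al. [14]. We add a mirror of wave number $\sqrt3k$, with its stripes and the bias now along $y$:

$$U=A\left[\tfrac{3\sqrt3}2s^{2\sqrt3}+3s\,f(\boldsymbol\rho)-s^2f(2\boldsymbol\rho)\right],\qquad A>0.\tag{24}$$

No wave vector of the last two terms is parallel to that of the mirror, so Eq. (8) applies with $x$ and $y$ exchanged. The bond centres of the honeycomb form a kagome lattice, and we show that they are the only global minima.

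Above these points the potential is $U_c=A(\frac{3\sqrt3}2s^{2\sqrt3}-3s-3s^2)$. Since $s^{-1}dU_c/ds$ is increasing, $U_c$ has a single minimum, at $s=1$, with value $-3.40A$. Elsewhere,

$$U-U_c=As\left\{3(f+1)+s\,[3-f(2\boldsymbol\rho)]\right\}.\tag{25}$$

For $f\geq-1$ this is positive except at the kagome sites.

For $f<-1$, let $e_1,e_2,e_3$ be the elementary symmetric functions of the three numbers $\cos^2(\theta_i/2)$. Since $\sum\theta_i=0$, we have $f+1=4\prod\cos(\theta_i/2)$. With $\nu=|f+1|/4\leq1/8$, this gives $e_3=\nu^2$ and $e_1=1-2\nu\geq3/4$. Also $e_2\geq\sqrt{3e_1e_3}\geq3\nu/2$. Therefore

$$3-f(2\boldsymbol\rho)=8\,[e_1(1-e_1)+2e_2]\geq36\nu=9|f+1|,$$

and Eq. (25) is positive for $s>1/3$. For $s\leq1/3$ we have directly $U\geq-11A/6>-3.40A$.

The minima are non-degenerate, since the in-plane quadratic form at a site is $A(4\delta_1^2+\delta_1\delta_2+4\delta_2^2)$. Here $\delta_{1,2}$ are the displacements of the two phases that equal $\pi$ there.

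## 6 A honeycomb lattice with sub-micron spacing

The field of Eq. (18) can be made from stripes with one straight edge and one sinusoidal edge. We retain the film in the region

$$-u\sin X<y<\pi/k\tag{26}$$

and in its translates by multiples of $(X,Y)=(\pi,\pi)$. Integrating over a cell, the Fourier coefficient of the pattern is $[1+J_0(ku)]/2\pi i$ at $(0,k)$ and $2J_1(ku/2)/2\pi i$ at $(\sqrt3k/2,\pm k/2)$, where $J_n$ are Bessel functions. For magnetisation $M_z$ directed into the chip, the lowest shell is Eq. (18) with

$$B_0=2M_z[1+J_0(ku)](1-e^{-kt}),\qquad\eta=\frac{2J_1(ku/2)}{1+J_0(ku)}\approx\frac{ku}4.\tag{27}$$

Inversion, and reflection in a straight edge, each exchange film and gap. The full $\phi$, including all harmonics, is therefore odd under both operations. The sublattices remain exactly degenerate. The film field above a straight edge points exactly along $y$, so two of the saddles remain at $B_b\cos\alpha$.

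For the lowest shell and a general bias angle, the third saddle is at $B_b\cos(\vartheta-\alpha)$, where $\tan\vartheta=\sqrt3\eta$. It crosses the other two at $\alpha=\vartheta/2$. Small corrections from higher shells can thus be compensated by rotating the bias, in the same spirit as the tuning of the Ioffe field in [5].

As an example we take $^{87}$Rb $|F=1,m_F=-1\rangle$ atoms, $d=0.7$ μm and the 20 mG barrier proposed for tunnelling in [2]. We use the Co/Pd film of [3], with $4\pi M_z=5.9$ kG and $t=10.3$ nm. For $\alpha=0.05$, the stripes have a period of 1.05 μm and the edge modulation has amplitude $u=38$ nm and period 1.21 μm. Equations (22), (23) and (27) give $B_b=12.8$ G, $B_0=112$ G and $z_{min}=0.80$ μm. At this height the next shell contributes about $e^{-(\sqrt3-1)kz_{min}}\approx3\%$ of the modulation of $B_x$.

Table 1 compares these leading-order estimates with the square lattice of [2], with all its fields scaled down to give the same barrier. Uniform scaling is only one way to lower that barrier, but it illustrates the need for a strong bias.

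**Table 1** Lattice parameters for a site spacing of 0.7 μm and a barrier of 20 mG

| | Square lattice of [2], scaled | Honeycomb, Eq. (18) |
|---|---|---|
| Trap bottom | 16 mG | 12.8 G |
| Escape barrier | 11 mG | 36 mG |
| In-plane trap frequencies | 14, 4.4 kHz | 10, 10 kHz |
| Vertical trap frequency | 14 kHz | 14.5 kHz |
| Larmor frequency / largest trap frequency | 0.8 | about 600 |

The limiting potential binds atoms despite its small depth. Averaging it over a Gaussian state of rms width $\sigma/k$ per in-plane axis multiplies the site value of $f$ by $e^{-\sigma^2/2}$ and leaves a Morse potential in $z$. With $E_k=\hbar^2k^2/2m$, the ground-state energy relative to the escape threshold therefore obeys

$$\frac{E_0}{E_k}\leq\frac1{2\sigma^2}-\left(\sqrt{\frac{\mu\Delta B_z}{E_k}}\,e^{-\sigma^2/2}-\frac12\right)^2,\tag{28}$$

provided the quantity in parentheses is positive. Here $\mu\Delta B_z=12.1E_k$, and $\sigma=1/2$ gives $E_0\leq-4.6E_k\approx-h\times9.6$ kHz, where $h$ is Planck's constant.

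## 7 Summary and perspectives

A static periodic film and a uniform bias cannot produce a fully symmetric square, triangular or honeycomb lattice of Ioffe-Pritchard traps. Nevertheless, every periodic configuration of sites can be realised exactly, with equal trap bottoms and no field zeros, and with a potential arbitrarily close to full symmetry. For three-, four- and sixfold lattices at strong bias, a weakly modulated magnetic mirror is the only solution, and its square-root rate of convergence cannot be improved.

These results assume an infinite film with rigid magnetisation and adiabatic following of the spin. The general construction is not optimised for film strength and may leave higher local minima, although the honeycomb lattice has none at small $\alpha$. Equal barriers do not by themselves give exactly equal tunnelling rates, which we have not calculated. In practice $\alpha$ cannot be reduced indefinitely, because edge errors must be small compared with $u$ and errors in the bias direction small compared with $\alpha$. The best value will depend on the quality of the lithography.

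Equations (8) and (9) hold for any finite set of wave vectors, whether or not it is periodic. The same mirror could therefore also support quasicrystalline and moiré potentials.
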